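\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\sg}{\mathfrak S}
\newcommand{\des}{{\rm des}}
\newcommand{\exc}{{\rm exc}}
\newcommand{\maj}{{\rm maj}}
\newcommand{\fix}{{\rm fix}}
\newcommand{\Des}{{\rm DES}}
\newcommand{\Exd}{{\rm EXD}}

\title[The Shareshian--Wachs formula by a shift]
{$q$-Eulerian Polynomials: The Shareshian--Wachs Formula by a Shift of Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A30, 05A05, 05E05}

\begin{document}

\begin{abstract}
Shareshian and Wachs found the $q$-exponential generating function for
permutations counted by major index and excedance number, and deduced it from an
identity of symmetric functions. We give a short, self-contained proof of both
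results, including their refinements by fixed points. The proof consists of two
operations on permutations: lowering every letter by one, and deleting the fixed
points. Together they give a linear equation for the generating function of
derangements, and solving this equation proves the theorem. The same argument
gives the four-variable formula of Foata and Han.
\end{abstract}

\maketitle

\section{Introduction}

The enumeration of permutations by descents, excedances and major index goes back
to MacMahon \cite{mac}. We begin with the definitions.

Write $[n]:=\{1,\dots,n\}$ and let $\sg_n$ be the symmetric group on $[n]$, so that
$\sg_0$ consists of the empty permutation. A word $w=w_1\cdots w_n$ over a totally
ordered alphabet has descent set
$$\Des(w):=\{i\in[n-1] : w_i>w_{i+1}\}.$$
We regard $\s\in\sg_n$ as the word $\s(1)\cdots\s(n)$ and put
$$\des(\s):=|\Des(\s)| \qquad\text{and}\qquad \maj(\s):=\sum_{i\in\Des(\s)}i.$$
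The letter $\s(i)$ is an \emph{excedance} if $\s(i)>i$ and a \emph{fixed point} if
$\s(i)=i$. The numbers of such letters are $\exc(\s)$ and $\fix(\s)$. For example,
$\s=253164$ has $\Des(\s)=\{2,3,5\}$, $\maj(\s)=10$, $\exc(\s)=3$ and $\fix(\s)=1$.

The Eulerian polynomials $\sum_{\s\in\sg_n}t^{\exc(\s)}$ have the classical
exponential generating function $(1-t)e^z/(e^{tz}-te^z)$. Shareshian and Wachs
discovered that this formula keeps its shape when the major index is recorded too.
Let $[n]_q:=1+q+\dots+q^{n-1}$, $[n]_q!:=[1]_q\cdots[n]_q$,
$$\exp_q(z):=\sum_{n\ge0}\frac{z^n}{[n]_q!}
\quad\text{and}\quad
A_n(q,t,r):=\sum_{\s\in\sg_n}q^{\maj(\s)}t^{\exc(\s)}r^{\fix(\s)}.$$

\begin{thm}[Shareshian and Wachs \cite{sw1,sw2}]\label{main}
We have
\begin{equation}\label{maineq}
\sum_{n\ge0}A_n(q,t,r)\frac{z^n}{[n]_q!}
=\frac{(1-tq)\exp_q(rz)}{\exp_q(tqz)-tq\exp_q(z)}.
\end{equation}
\end{thm}

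The case $r=1$ is \cite[Theorem 1.1]{sw1}, and the general case is
\cite[Corollary~1.3]{sw2}. Both are specializations of a symmetric function
identity, stated below as Theorem~\ref{sym}. Our purpose is to give a simpler proof
of that identity, and hence of Theorem~\ref{main}.

The proof announced in \cite{sw1} and completed in \cite{sw2} has three stages.
A bicolored version of the Gessel--Reutenauer bijection \cite{gr} leads from
permutations to multisets of necklaces. Lyndon factorization turns these into
words called banners. Finally, a generalization of a bijection of Stembridge
\cite{stem}, built on a decomposition of D\'esarm\'enien and Wachs \cite{dw}, gives
a recurrence for banners. Foata and Han \cite{fh} proved an extension of
Theorem~\ref{main} that includes $\des$. They use Lyndon factorization and a
version for words of a decomposition of Kim and Zeng \cite{kz}. Recently Liao and
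Zhu \cite{lz} used affine permutations to refine the symmetric functions in
question. They express their refinement by Theta operators, through a bijection
with segmented permutations and a known expansion for segmented Smirnov words.

The proof given here stays with permutations in one-line notation and needs no
necklaces, factorizations or recursive bijections. Shareshian and Wachs put a bar
on each letter with $\s(i)>i$. We compare this with putting a bar on each letter
with $\s(i)\ge i$. Lowering all letters by one carries the first convention to the
second and preserves descents (Lemma~\ref{shift}). Deleting fixed points reduces
either convention to derangements, where the two agree (Lemma~\ref{delete}). The
theorem follows by solving one linear equation.

Both operations have a history. That a cyclic shift exchanges excedances and weak
excedances is classical; see \cite{fs}. Wachs \cite{wa} deleted fixed points to
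count derangements by major index, and Chen and Xu \cite{cx} carried out this
deletion on permutations paired with partitions, as we shall. Permutations with
two kinds of fixed points are the decorated permutations of Postnikov \cite{po}.
Liao \cite{liao} has extended the Shareshian--Wachs descent set to them, and Ji
\cite{ji} has used them to study $q$-derangement numbers. What appears to be new is
the observation that the shift and the deletion, applied to barred words, already
determine the generating function.

Section~\ref{symsec} contains the whole proof, which relies on no outside result.
In Section~\ref{conseq} we read off the closed formula of \cite{sw1} for
$A_n(q,t,r)$ and the theorem of Foata and Han.

\section{The symmetric function identity}\label{symsec}

\subsection{Statement and specialization}
This subsection recalls the framework of \cite{sw1}, with proofs. For
$S\subseteq[n-1]$, Gessel's fundamental quasisymmetric function is
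$$F_{S,n}:=\sum_{\substack{s_1\ge\dots\ge s_n\ge1\\ i\in S\,\Rightarrow\, s_i>s_{i+1}}}
x_{s_1}\cdots x_{s_n},$$
with $F_{\emptyset,0}:=1$. In particular $h_n:=F_{\emptyset,n}$ is the complete
homogeneous symmetric function, and
$$H(z):=\sum_{n\ge0}h_nz^n=\prod_{c\ge1}\frac1{1-x_cz}$$
is the generating function for finite multisets of positive integers.

Our words will be written in the ordered alphabet
\begin{equation}\label{alph}
\bar1<\bar2<\dots<\bar n<1<2<\dots<n.
\end{equation}
Given $\s\in\sg_n$, form the word $\bar\s$ by barring the excedances of $\s$, and
set $\Exd(\s):=\Des(\bar\s)$. For $\s=253164$ we get
$\bar\s=\bar2\,\bar5\,3\,1\,\bar6\,4$ and $\Exd(\s)=\{3,4\}$.

\begin{thm}[Shareshian and Wachs]\label{sym}
We have
\begin{equation}\label{symeq}
\sum_{n\ge0}\sum_{\s\in\sg_n}F_{\Exd(\s),n}\,t^{\exc(\s)}r^{\fix(\s)}z^n
=\frac{(1-t)H(rz)}{H(tz)-tH(z)}.
\end{equation}
\end{thm}

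This is \cite[Theorem 1.2]{sw2}. At $r=1$ the coefficient of $t^jz^n$ on the left
is the function $Q_{n,j}$ of \cite{sw1}, and we obtain \cite[Theorem 2.1]{sw1}. The
right side is a power series in $z$ whose coefficients are polynomial in $t$ and
$r$, because
\begin{equation}\label{denom}
H(tz)-tH(z)=(1-t)\Bigl(1-\sum_{k\ge2}t[k-1]_t\,h_kz^k\Bigr).
\end{equation}

\begin{proof}[Proof that Theorem~\ref{sym} implies Theorem~\ref{main}]
Let $\chi(P)$ be $1$ if $P$ is true and $0$ otherwise. For $\s\in\sg_n$ put
$\epsilon_i:=\chi(\s(i)>i)$. Then for $i\in[n-1]$,
\begin{equation}\label{local}
\chi(i\in\Des(\s))-\chi(i\in\Exd(\s))=\epsilon_i-\epsilon_{i+1}.
\end{equation}
This is clear if $\epsilon_i=\epsilon_{i+1}$. If $\epsilon_i>\epsilon_{i+1}$, then
$\s(i)\ge i+1\ge\s(i+1)$, so $i$ is a descent of $\s$ but not of $\bar\s$. If
$\epsilon_i<\epsilon_{i+1}$, then $\s(i)\le i<\s(i+1)$, so $i$ is a descent of
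$\bar\s$ but not of $\s$. Multiply (\ref{local}) by $i$ and sum. Since
$\epsilon_n=0$, we get
\begin{equation}\label{sumexd}
\sum_{i\in\Exd(\s)}i=\maj(\s)-\exc(\s).
\end{equation}

In the sum defining $F_{S,n}$, put $d_i:=s_i-s_{i+1}$, where $s_{n+1}:=1$. The
integers $d_1,\dots,d_n$ are subject only to $d_i\ge\chi(i\in S)$, and
$\sum_i(s_i-1)=\sum_i id_i$. Hence
$$F_{S,n}(1,q,q^2,\dots)=\frac{q^{\sum_{i\in S}i}}{(1-q)(1-q^2)\cdots(1-q^n)}.$$
The substitution $x_c:=q^{c-1}$, $z:=(1-q)z$ therefore sends $H(z)$ to $\exp_q(z)$
and $F_{\Exd(\s),n}z^n$ to $q^{\maj(\s)-\exc(\s)}z^n/[n]_q!$. Applying it to
(\ref{symeq}) and replacing $t$ by $tq$ gives (\ref{maineq}).
\end{proof}

\subsection{Proof of the identity}
A \emph{decorated permutation} of length $n$ is a word $w$ over (\ref{alph})
obtained from some $\s\in\sg_n$ by barring all the excedances and any subset of the
fixed points. Let $u(w)$ and $v(w)$ be the numbers of barred and unbarred fixed
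points, and let $\exc(w):=\exc(\s)$. Define
$$G(a,b):=\sum_{n\ge0}\sum_{w}F_{\Des(w),n}\,t^{\exc(w)}a^{u(w)}b^{v(w)}z^n,$$
where $w$ runs over the decorated permutations of length $n$. The left side of
(\ref{symeq}) is $G(0,r)$. The derangements contribute $D:=G(0,0)$.

\begin{lemma}[Lowering the letters]\label{shift}
$G(t,0)-1=t\,\bigl(G(0,1)-1\bigr)$.
\end{lemma}

\begin{proof}
For $\tau\in\sg_n$, form the word $\hat\tau$ by barring each letter with
$\tau(i)\ge i$. Then $G(0,1)$ is a sum over the words $\bar\s$, and $G(t,0)$ is a
sum over the words $\hat\tau$. In both sums the exponent of $t$ is the number of
bars, and the empty word contributes $1$.

Let $n\ge1$, and define a bijection $\s\mapsto\tau$ of $\sg_n$ by
$\tau(i)\equiv\s(i)-1\pmod n$. If $\s(i)>1$, then $\s(i)>i$ exactly when
$\tau(i)\ge i$, so $\bar\s$ and $\hat\tau$ either both have a bar in position $i$ or
both have none. If $\s(i)=1$, then position $i$ holds $1$ in $\bar\s$ and $\bar n$
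in $\hat\tau$. Thus $\hat\tau$ is obtained from $\bar\s$ by replacing each letter
with its predecessor in (\ref{alph}). It has the same descent set as $\bar\s$, and
exactly one more bar.
\end{proof}

For example, $\bar2\,\bar5\,3\,1\,\bar6\,4$ is lowered to
$\bar1\,\bar4\,2\,\bar6\,\bar5\,3$. Both words have descent set $\{3,4\}$.

\begin{lemma}[Deleting the fixed points]\label{delete}
$G(a,b)=H(az)\,H(bz)\,D$.
\end{lemma}

\begin{proof}
The \emph{blocks} of a sequence $s=(s_1\ge\dots\ge s_n)$ of positive integers are
the intervals $\{i:s_i=c\}$. Call a pair $(w,s)$ \emph{compatible} if $w$ is a
decorated permutation of length $n$ that increases along each block of $s$. By the
definition of $F_{S,n}$, the series $G(a,b)$ is the sum of the weights
$$x_{s_1}\cdots x_{s_n}\,t^{\exc(w)}a^{u(w)}b^{v(w)}z^n$$
of all compatible pairs.

In position $j$ of a decorated permutation, a barred letter has value at least $j$
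and an unbarred letter has value at most $j$. Since the values are distinct, this
has two consequences.
\begin{itemize}
\item A barred fixed point $\bar\imath$ is smaller than every letter to its right.
Its left neighbor can be smaller than it only by being the barred fixed point
$\overline{i-1}$.
\item An unbarred fixed point $i$ is larger than every letter to its left. Its
right neighbor can be larger than it only by being the unbarred fixed point $i+1$.
\end{itemize}
So $w$ increases along a block if and only if its letters there have the form
\begin{equation}\label{shape}
\begin{pmatrix}\text{barred}\\ \text{fixed points}\end{pmatrix}
\begin{pmatrix}\text{non-fixed letters,}\\ \text{in increasing order}\end{pmatrix}
\begin{pmatrix}\text{unbarred}\\ \text{fixed points}\end{pmatrix},
\end{equation}
where any of the three parts may be empty.

Let $(w,s)$ be compatible, let $\s$ be the permutation underlying $w$, and let
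$i_1<\dots<i_m$ be the points not fixed by $\s$. Define a derangement
$\delta\in\sg_m$ and a sequence $s'$ by
\begin{equation}\label{reduce}
\s(i_k)=i_{\delta(k)},\qquad s'_k=s_{i_k}\qquad(k\in[m]).
\end{equation}
As $k\mapsto i_k$ is increasing, the words $\bar\delta$ and $w_{i_1}\cdots w_{i_m}$
have their bars in the same places and their letters in the same relative order.
Hence $(\bar\delta,s')$ is compatible and $\exc(\delta)=\exc(w)$. Let $U$ and $V$ be
the multisets of the entries $s_i$ at the barred and the unbarred fixed points,
respectively.

Conversely, take any compatible pair $(\bar\delta,s')$ without fixed points and any
finite multisets $U,V$ of positive integers. These data come from exactly one
compatible pair $(w,s)$. Indeed, $s$ must be the weakly decreasing arrangement of
all the entries of $s'$, $U$ and $V$. If $c$ occurs $u_c$ times in $U$ and $v_c$
times in $V$, then by (\ref{shape}) the barred fixed points must fill the first
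$u_c$ positions of the block $\{i:s_i=c\}$, and the unbarred ones the last $v_c$.
The positions left over are $i_1<\dots<i_m$, and (\ref{reduce}) determines $\s$ on
them. Every block of the resulting pair has the form (\ref{shape}), so the pair is
compatible.

Under this bijection, the weight of $(w,s)$ is the weight of $(\bar\delta,s')$
times $\prod_{c\in U}(ax_cz)\prod_{c\in V}(bx_cz)$. Summing over
$(\bar\delta,s')$, $U$ and $V$ proves the lemma.
\end{proof}

For example, $w=\bar1\,\bar5\,3\,\bar4\,\bar6\,2$ and $s=(8,8,8,3,3,3)$ correspond
to $\bar\delta=\bar2\,\bar3\,1$, $s'=(8,3,3)$, $U=\{8,3\}$ and $V=\{8\}$.

\begin{proof}[Proof of Theorem~\ref{sym}]
Substituting Lemma~\ref{delete} into Lemma~\ref{shift} gives
$$H(tz)D-1=t\,\bigl(H(z)D-1\bigr).$$
Therefore
\begin{equation}\label{Deq}
D=\frac{1-t}{H(tz)-tH(z)}.
\end{equation}
By Lemma~\ref{delete} again, $G(0,r)=H(rz)D$, which is (\ref{symeq}).
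\end{proof}

\begin{remark}
Affine permutations explain why the order (\ref{alph}) suits the shift. Read a
barred letter $\bar k$ as the integer $k$ and an unbarred letter $k$ as $k+n$. Then
(\ref{alph}) is the usual order on $[2n]$, and a decorated permutation becomes the
window $f(1),\dots,f(n)$ of a bounded affine permutation in the sense of Knutson,
Lam and Speyer \cite{kls}; compare \cite{lz}. The words $\bar\s$ are those with
$1\le f(i)-i\le n$, and the words $\hat\tau$ are those with $0\le f(i)-i\le n-1$.
The map in Lemma~\ref{shift} is the translation $f\mapsto f-1$. For juggling
sequences \cite{begw}, it is the familiar operation of lowering every throw by one.

The shift does not preserve cycle type. Thus our argument bypasses, and does not
reprove, the description by necklaces in \cite[Theorem~2.2]{sw1} of the
contribution of a single cycle type.
\end{remark}

\section{Some enumerative consequences}\label{conseq}

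We first recover the closed formula stated in \cite[Theorem 1.2]{sw1}.

\begin{cor}[Shareshian and Wachs]
For all $n\ge0$,
$$A_n(q,t,r)=\sum_{m=0}^{\lfloor n/2\rfloor}(tq)^m
\sum_{\substack{k_0\ge0,\ k_1,\dots,k_m\ge2\\ k_0+\dots+k_m=n}}
\frac{[n]_q!}{[k_0]_q!\cdots[k_m]_q!}\,r^{k_0}\prod_{i=1}^m[k_i-1]_{tq}.$$
\end{cor}

\begin{proof}
By the specialization of (\ref{denom}), the right side of (\ref{maineq}) equals
$$\exp_q(rz)\sum_{m\ge0}\Bigl(\sum_{k\ge2}tq\,[k-1]_{tq}\frac{z^k}{[k]_q!}\Bigr)^m.$$
Take the coefficient of $z^n/[n]_q!$.
\end{proof}

Next we include the descent number. Shareshian and Wachs showed in \cite{sw2} that
the formula of Foata and Han follows from Theorem~\ref{sym}. The form
(\ref{shape}) of the blocks shortens this deduction. Write
$(y;q)_m:=\prod_{i=0}^{m-1}(1-yq^i)$.

\begin{cor}[Foata and Han \cite{fh}]
We have
\begin{multline*}
\sum_{n\ge0}\frac{z^n}{(p;q)_{n+1}}
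\sum_{\s\in\sg_n}p^{\des(\s)}q^{\maj(\s)}t^{\exc(\s)}r^{\fix(\s)}\\
=\sum_{m\ge0}p^m\,
\frac{(1-tq)\,(z;q)_m\,(tqz;q)_m}{\bigl((z;q)_m-tq\,(tqz;q)_m\bigr)\,(rz;q)_{m+1}}.
\end{multline*}
\end{cor}

\begin{proof}
For $m\ge0$, let $G_m$ be the part of $G(0,r)$ contributed by the compatible pairs
$(\bar\s,s)$ in which $s_i\le m+1$ when $\s(i)=i$ and $s_i\le m$ when $\s(i)\ne i$.
Specialize $x_c:=q^{c-1}$. In the bijection of Lemma~\ref{delete}, these are the
pairs for which $U$ is empty, the entries of $V$ are at most $m+1$, and the entries
of $s'$ are at most $m$. So (\ref{Deq}) gives
$$G_m=\frac1{(rz;q)_{m+1}}\cdot\frac{1-t}{(tz;q)_m^{-1}-t\,(z;q)_m^{-1}}.$$

Now fix $\s\in\sg_n$ with $n\ge1$, and recall that $\epsilon_1=\chi(\s(1)>1)$. By
(\ref{shape}), a block that begins with an unbarred fixed point consists of fixed
points. The bounds on $s$ are therefore equivalent to the single inequality
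$s_1\le m+1-\epsilon_1$. Put $s_0:=m+1$, $s_{n+1}:=1$ and $d_i:=s_i-s_{i+1}$ for
$0\le i\le n$. As $m$ and $s$ vary, the $d_i$ are subject only to
$d_0\ge\epsilon_1$ and $d_i\ge\chi(i\in\Exd(\s))$ for $i\in[n]$. Also
$m=\sum_{i=0}^n d_i$ and $\sum_{i=1}^n(s_i-1)=\sum_{i=0}^n id_i$. Summing
(\ref{local}) shows that $\epsilon_1+|\Exd(\s)|=\des(\s)$. Together with
(\ref{sumexd}), this shows that $\s$ contributes
$$\frac{p^{\des(\s)}q^{\maj(\s)-\exc(\s)}}{(p;q)_{n+1}}\,t^{\exc(\s)}r^{\fix(\s)}z^n$$
to $\sum_{m\ge0}p^mG_m$. The same holds for $n=0$, where the contribution is
$1/(1-p)$. Replacing $t$ by $tq$ completes the proof.
\end{proof}

\end{document}
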